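\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aug}{\mathop{\mathrm{Aug}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}\nolimits}
\newcommand{\Gal}{\mathop{\mathrm{Gal}}\nolimits}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\AG}{\mathrm{AG}}

\begin{document}
\title[Simple augmentation modules and minimal images]{Simple augmentation modules and the geometry of minimal images}
\author{Claude}
\date{Autonomous unpublished manuscript}

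\begin{abstract}
Shahzamanian and Steinberg reduced simplicity of the augmentation submodule of a finite transformation monoid to five conditions, one of which is the same question for a maximal subgroup. We give a characterization over every field that leaves no question about groups open. The non-constant images of least size $r$ must be the lines of a partial linear space, and if this space contains a cycle, then in characteristic zero the condition on the subgroup is redundant. We determine exactly which degrees $n$ occur for each $r$. For $3\leq r<n$ we classify the $2$-transitive monoids with simple augmentation submodule: they are the monoids of endomorphisms of an affine plane or space that contain all parallel projections, the characteristic being prime to $r$.
\end{abstract}
\maketitle

\section{Introduction}
Linear representations have become a standard tool in the study of finite monoids acting on finite sets. They are used to compute the spectra of Markov chains, see~\cite{BHR} and~\cite[Chapter~14]{SteBook}. They also underlie much of the work on synchronizing automata and the \v{C}ern\'y conjecture~\cite{AS,ACS,Rod,RV,SteTM}, where the representation that matters most is the augmentation submodule.

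Let $M$ be a monoid of self-maps of a set $\Omega$ with $n$ elements and let $\F$ be a field. The vectors of $\F\Omega$ with coefficient sum zero form the augmentation submodule $\Aug(\F\Omega)$. For a transitive group, Burnside's theorem says that $\Aug(\mathbb C\Omega)$ is simple exactly when the group is $2$-transitive. The groups with $\Aug(\mathbb Q\Omega)$ simple were determined by Dixon~\cite{Dix} and by Bamberg, Giudici, Liebeck, Praeger and Saxl~\cite{BGLPS}. The modular behaviour of $2$-transitive groups was tabulated by Mortimer~\cite{Mor}, and his table was completed in~\cite{KMT}.

For monoids that are not groups, Shahzamanian and Steinberg~\cite[Theorem~3.4]{SS} characterized simplicity by five conditions. Three of them concern the ideal structure of $M$ and the connectivity of a graph. One asks that an incidence matrix have rank $n$. The remaining one asks that a certain maximal subgroup have a simple augmentation module over $\F$, so their theorem presupposes the answer for groups. They also showed that over $\mathbb C$ the property of being $2$-transitive is neither necessary nor sufficient. Most of their examples contain maps of rank two. Write $r$ for the least rank of a non-constant element of $M$. Shahzamanian~\cite{Sha} recently gave a sandwich matrix criterion for $r=2$, and constructed examples over $\mathbb C$ with non-complete graph for each $r\geq 3$. Rodaro and Venturi~\cite{RV} studied the same maximal subgroups in connection with the \v{C}ern\'y conjecture. They showed that these groups act primitively and, when the group is cyclic, bounded the number of images of size $r$.

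In this paper we show that the rank condition is very restrictive once $r\geq3$, and we use this to strengthen the theorem of~\cite{SS}. Call the images of size $r$ \emph{lines}. We prove that the rank condition forces two lines to meet in at most one point. For a primitive monoid, it also forces the maximal subgroup to be $2$-transitive as soon as the lines contain a cycle. This leads to a characterization over every field, with no hypothesis about groups (Theorem~\ref{main}). If the lines contain a cycle and the characteristic is zero, then the group condition of~\cite{SS} can be deleted. In positive characteristic $\ell$ it reduces to $\ell\nmid r$ and the exclusion of one family and four individual groups. If the lines form a tree, then further groups occur, and we list them. Every group allowed by the theorem does occur, and none of the exclusions can be dropped.

Two classifications follow. First, write $n-1=k(r-1)-s$ with $0\leq s\leq r-2$. We show that a monoid with parameters $n$ and $r$ and with simple augmentation module exists if and only if $s\leq\binom{k-1}{2}$ and, when $r\geq 3$, the characteristic does not divide $r$ (Theorem~\ref{degrees}). Thus the existence question, for which~\cite{Sha} provides examples, is settled completely. Second, we find the counterpart of Burnside's theorem when $3\leq r<n$. In that range, a $2$-transitive monoid has a simple augmentation module if and only if the characteristic does not divide $r$ and the monoid lies between the parallel projections and the endomorphisms of an affine plane or space of order $r$ (Theorem~\ref{affine}). In particular, an example over $\mathbb C$ with $n=r^2$ exists if and only if there is a projective plane of order $r$.

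Several ingredients are taken from earlier work. Lemma~\ref{basic} is the unary case of arguments familiar from tame congruence theory~\cite[Chapter~2]{HM}; compare also~\cite{RV,Sha}. Proposition~\ref{criterion} is the theorem of~\cite{SS} in different language. The list of groups is derived from~\cite{Dix,BGLPS,Mor,KMT} by Galois descent, and it is the only place where the classification of finite simple groups is used. Families of $r$-sets meeting pairwise in at most one point enter the reset bounds of~\cite{Rod,RV} through the packing number.

Section~\ref{prelim} fixes notation and states the results that we quote. Section~\ref{char} proves the characterization. Section~\ref{examples} constructs examples and determines the possible degrees, and Section~\ref{twotrans} treats $2$-transitive monoids.

\section{Preliminaries}\label{prelim}
\subsection{Transformation monoids}
Maps act on the left, and $T_\Omega$ is the monoid of all self-maps of a finite set $\Omega$. We always assume that the degree $n=\abs{\Omega}$ is at least $2$. Let $M\leq T_\Omega$. A congruence is an equivalence relation on $\Omega$ preserved by every element of $M$. The monoid is \emph{primitive} if its only congruences are equality and the universal relation. A primitive group of degree at least $3$ is transitive. The monoid is \emph{$2$-transitive} if it can send any ordered pair of distinct points to any other.

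The rank of $m\in M$ is $\abs{m\Omega}$. The \emph{minimal rank} $r$ of $M$ is the least rank of a non-constant element, and $R$ denotes the set of elements of rank $r$. For $f\in R$, we call $f\Omega$ a \emph{line} of $M$. The partition of $\Omega$ into the sets $f^{-1}(x)$, $x\in f\Omega$, is a \emph{kernel} of $M$, and its classes are \emph{fibres}. The number of lines is denoted by $b$. For a line $L$, the elements $m\in M$ with $mL=L$ induce a permutation group $G_L$ on $L$, the \emph{local group} at $L$.

\subsection{Transformation modules}
Throughout, $\F$ is a field of characteristic $\ell\geq0$. The condition $\ell\nmid r$ is understood to hold when $\ell=0$. For $X\subseteq\Omega$ and $v\in\F\Omega$, we write $v(X)$ for the sum of the coefficients of $v$ on $X$, and we put
$$\widehat X=\sum_{x\in X}x,\qquad V_X=\Aug(\F X)=\langle x-y\mid x,y\in X\rangle_{\F}.$$
A map that is constant on $X$ annihilates $V_X$.

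We say that $M$ satisfies the \emph{rank condition} over $\F$ if the incidence matrix of points against fibres has rank $n$ over $\F$. For $f\in R$, we have $fv=0$ exactly when $v(B)=0$ for all fibres $B$ of $f$. So the rank condition says that the space
$$N=\{v\in\F\Omega\mid fv=0\text{ for all }f\in R\}$$
is zero. Note that $N\subseteq\Aug(\F\Omega)$.

\subsection{Partial linear spaces and affine spaces}
Consider a family of $r$-subsets of $\Omega$, called lines. It is \emph{connected}, or a \emph{tree}, if the bipartite incidence graph of points and lines has that property. With $b$ lines, this graph has $n+b$ vertices and $br$ edges. Hence a connected family satisfies
\begin{equation}\label{tree}
b(r-1)\geq n-1,
\end{equation}
with equality exactly for trees.

The family is a \emph{partial linear space} if two distinct lines share at most one point. It is a \emph{linear space} if, in addition, any two points are collinear. A \emph{subspace} of a linear space is a set containing the line through any two of its points. An \emph{endomorphism} of a partial linear space $\mathcal S$ is a self-map of $\Omega$ that sends each line either to a point or bijectively onto a line. These maps form a monoid $\End(\mathcal S)$.

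An \emph{affine space} of order $r$ and dimension $d\geq 2$ means an arbitrary affine plane of order $r$ if $d=2$, and $\AG(d,r)$ if $d\geq3$. The affine planes of order $r$ are the linear spaces with $r^2$ points and lines of size $r$. An affine space has $r^d$ points. Its hyperplanes have $r^{d-1}$ points and fall into $(r^d-1)/(r-1)$ parallel classes. Two distinct points lie in $(r^{d-1}-1)/(r-1)$ hyperplanes. If $P$ is a parallel class and $L$ is a line not contained in a member of $P$, then $L$ meets each member once. The \emph{parallel projection} $\pi_{P,L}$ sends each member of $P$ to the point where it meets $L$. It is an endomorphism. See~\cite{Dem} for these facts.

\begin{thm}[Buekenhout~\cite{Bue}]\label{buekenhout}
Suppose that a finite linear space has more than one line, that its lines have at least four points, and that any three non-collinear points generate a subspace which is an affine plane. Then it is an affine space.
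\end{thm}

\subsection{Permutation groups}
Let $G\leq\Sym(\Lambda)$ with $\abs{\Lambda}=r\geq3$.

\begin{thm}[{\cite{Dix}, \cite[Theorem~1.2 and Corollary~1.6]{BGLPS}}]\label{QI}
If $\Aug(\mathbb Q\Lambda)$ is simple, then $G$ is primitive and is either affine or almost simple. In the latter case, either $G$ is $2$-transitive, or $G$ is $\PSL_2(q)$ or $\PGaL_2(q)$ with $q\geq 8$ a power of $2$, $q-1$ prime and $r=q(q-1)/2$.
\end{thm}

We call $(G,\ell)$ \emph{exceptional} if $\ell>0$ and $G$ is $2$-transitive as in one of the following rows.
$$
\begin{array}{c|c|c}
G & r & \ell\\ \hline
\PSL_d(q)\unlhd G\leq\PGaL_d(q),\ d\geq3 & (q^d-1)/(q-1) & \ell\mid q\\
A_7 & 15 & 2\\
\PSL_2(11) & 11 & 3\\
M_{23} & 23 & 2\\
HS & 176 & 3
\end{array}
$$

\begin{thm}[{\cite{Mor}, \cite[Table~II]{KMT}}]\label{mortimer}
Suppose that $G$ is almost simple and $2$-transitive, that $\F$ is algebraically closed and that $\ell\nmid r$. Then $\Aug(\F\Lambda)$ is simple if and only if $(G,\ell)$ is not exceptional.
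\end{thm}

The cited table describes the heart of $\F\Lambda$, which equals $\Aug(\F\Lambda)$ when $\ell\nmid r$. Every other prime excluded in that table divides the degree.

If $G$ is $2$-transitive, then $\End_{\F G}(\F\Lambda)$ has dimension two. If also $\ell\nmid r$, then $\F\Lambda=\F\widehat\Lambda\oplus V_\Lambda$, and so
\begin{equation}\label{schur}
\End_{\F G}(V_\Lambda)=\F.
\end{equation}
In this case $V_\Lambda$ is simple only if it is absolutely simple. Hence Theorem~\ref{mortimer} holds over any field.

For a prime $p\neq\ell$, let $\zeta_p$ be a primitive $p$th root of unity over $\F$. We write $H_p\leq\F_p^\times$ for the group of exponents by which $\Gal(\F(\zeta_p)/\F)$ acts on $\zeta_p$.

\section{The characterization over an arbitrary field}\label{char}
In this section $M\leq T_\Omega$ is arbitrary, with $r$, $b$, $R$ and $N$ as above.

\begin{lem}\label{basic}
\begin{enumerate}
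\item An element of $M$ is either constant on a given line or maps it bijectively onto a line.
\item If $M$ is primitive, then its lines form a connected family, any line is mapped onto any other by an element of $R$, and each line is the image of an idempotent.
\item If $M$ is primitive, then its local groups are primitive and are isomorphic as permutation groups.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f\in R$ and $m\in M$, then $mf$ has rank at most $r$, and hence rank $1$ or $r$.

(2) Fix a line $L$. The pairs $(mx,my)$ with $m\in M$ and $x,y\in L$ generate an equivalence relation that is a congruence other than equality. It is therefore universal, so the lines of the form $mL$ already form a connected family on $\Omega$. Let $L'=f\Omega$ with $f\in R$. As $f$ is not constant, it is not constant on some $mL$. Then $fm\in R$ maps $L$ onto $L'$. When $L'=L$, a power of $fm$ is an idempotent with image $L$.

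(3) Let $mL=L'$ and $m'L'=L$. Then $m'm$ induces an element of $G_L$, so the inverse of $m|_L$ is induced by an element of $M$. Thus conjugation by $m|_L$ carries $G_L$ onto $G_{L'}$.

Let $\sim$ be a $G_L$-invariant equivalence relation on $L$ other than equality. Define $x\equiv y$ to mean that $fx\sim fy$ for all $f\in M$ with $f\Omega\subseteq L$. This is a congruence on $\Omega$. It contains $\sim$, because each such $f$ is constant on $L$ or induces an element of $G_L$. Hence $\equiv$ is universal. Taking for $f$ an idempotent with image $L$ shows that $\sim$ is universal.
\end{proof}

For primitive $M$ we may therefore speak of \emph{the} local group $G$. The next proposition restates \cite[Theorem~3.4]{SS}. When the module is simple and $M$ is not a group, $R$ is the $\mathcal J$-class that appears there and $G$ is its maximal subgroup. We include the short proof.

\begin{prop}\label{criterion}
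The module $\Aug(\F\Omega)$ is simple if and only if $M$ is primitive, the rank condition holds over $\F$, and $V_L$ is a simple $\F G_L$-module for one, and hence every, line $L$.
\end{prop}

\begin{proof}
Suppose that $\Aug(\F\Omega)$ is simple. For any congruence, the differences of congruent points span a submodule, so $M$ is primitive. If $f\in R$ and $m\in M$, then $fm$ is constant or lies in $R$. Hence $N$ is a submodule. It is proper, since the elements of $R$ are not constant, and so $N=0$. Let $U\neq0$ be an $\F G_L$-submodule of $V_L$, and let $e$ be an idempotent with image $L$. Each $em$ is constant on $L$ or induces an element of $G_L$. Thus $V_L=e\Aug(\F\Omega)=e\,\F M\,U\subseteq U$.

Conversely, assume the three conditions and let $W\neq0$ be a submodule. As $N=0$, we have $fW\neq0$ for some $f\in R$. For $L=f\Omega$, the $\F G_L$-module $W\cap V_L$ is then non-zero, so $V_L\subseteq W$. By Lemma~\ref{basic}(2), $W$ contains $V_{L'}$ for every line $L'$, and these spaces span $\Aug(\F\Omega)$.
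\end{proof}

We now draw two consequences from the rank condition.

\begin{lem}\label{pls}
If the rank condition holds over $\F$, then the lines of $M$ form a partial linear space.
\end{lem}

\begin{proof}
Let the lines $L$ and $L'$ share distinct points $x$ and $y$, and let $f\in R$. If $fx=fy$, then $f$ is constant on both lines, and $f\widehat L=r\cdot fx=f\widehat{L'}$. Otherwise $f$ maps both lines bijectively onto $f\Omega$, and again $f\widehat L=f\widehat{L'}$. Thus $\widehat L-\widehat{L'}\in N=0$.
\end{proof}

\begin{prop}\label{cycle}
Suppose that $M$ is primitive, that the rank condition holds over $\F$, that $r\geq3$ and that $b(r-1)>n-1$. Then the local group is $2$-transitive.
\end{prop}

\begin{proof}
By \eqref{tree}, the incidence graph has a cycle. Let
$$x_1,L_1,x_2,L_2,\ldots,x_t,L_t,x_{t+1}=x_1$$
be a shortest one. Lemma~\ref{pls} gives $t\geq3$. We claim that a point $y\in L_1\setminus\{x_1,x_2\}$ lies on no $L_i$ with $i\neq1$. If $y$ were one of the $x_j$, the cycle would have a chord. If not, the path $L_1,y,L_i$ and the shorter arc of the cycle from $L_i$ to $L_1$ would form a cycle of length at most $t+2<2t$. This proves the claim.

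Put $G=G_{L_1}$. This group is primitive, and so transitive. Let $\Delta$ be an orbit of $G$ on ordered pairs of distinct points of $L_1$. For a line $L$, choose $m$ with $mL_1=L$ and put $\Delta_L=m\Delta$. This does not depend on $m$, because following $m$ by a fixed element that maps $L$ onto $L_1$ gives an element of $G$. Consequently $m\Delta_L=\Delta_{mL}$ whenever $m\in M$ is injective on $L$.

Define a linear map $\theta_L\colon\F L\to\F L$ by
$$\theta_L(x)=\sum_{(x,y)\in\Delta_L}y.$$
By transitivity the number of terms does not depend on $x$, so $\theta_LV_L\subseteq V_L$. For $f\in R$ and $v\in V_L$ we have
\begin{equation}\label{commute}
f\theta_Lv=\theta_{f\Omega}fv.
\end{equation}
Indeed, if $f$ is injective on $L$, then this follows from $f\Delta_L=\Delta_{f\Omega}$. Otherwise both sides vanish.

Now let $w=\sum_{i=1}^t\theta_{L_i}(x_{i+1}-x_i)$. Since $\sum_i(x_{i+1}-x_i)=0$, equation~\eqref{commute} gives $fw=0$ for all $f\in R$. Hence $w=0$. By the claim, only the first summand of $w$ involves the points of $L_1\setminus\{x_1,x_2\}$. So, writing $\theta=\theta_{L_1}$, the vector $\theta(x_2-x_1)\in V_{L_1}$ is supported on $\{x_1,x_2\}$. That is, $\theta(x_2-x_1)=\gamma(x_2-x_1)$ for some $\gamma\in\F$.

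As $\theta$ commutes with $G$, the condition $\theta(x-x')=\gamma(x-x')$ defines a $G$-invariant equivalence relation on $L_1$. It relates $x_1$ and $x_2$, so it is universal. Take $(x,y)\in\Delta$ and $x'\in L_1\setminus\{x,y\}$. The coefficient of $y$ in $\theta(x-x')=\gamma(x-x')$ is zero, which forces $(x',y)\in\Delta$. Thus $\Delta$ contains every pair of distinct points with second entry $y$. By transitivity it contains all pairs of distinct points.
\end{proof}

It remains to deal with the groups. The argument in the affine case extends the one that Dixon~\cite{Dix} used over $\mathbb Q$.

\begin{prop}\label{groups}
Let $G\leq\Sym(\Lambda)$ with $\abs{\Lambda}=r\geq3$. Then $\Aug(\F\Lambda)$ is simple if and only if $\ell\nmid r$ and one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is $2$-transitive and $(G,\ell)$ is not exceptional;
\item[(b)] $G=A\rtimes G_0$ is an affine group on $\Lambda=A=\F_p^d$, and $G_0H_p$ is transitive on $A\setminus\{0\}$, where $H_p$ acts by scalars;
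\item[(c)] $q\geq8$ is a power of $2$, $p=q-1$ is prime, $G$ is primitive of degree $r=q(q-1)/2$, and either $G=\PSL_2(q)$ and $\langle H_p,-1\rangle=\F_p^\times$, or $G=\PGaL_2(q)$ and $\langle H_p,-1,2\rangle=\F_p^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\ell\mid r$, then $\widehat\Lambda$ spans a proper non-zero submodule. So assume that $\ell\nmid r$. For a submodule $U$ of $\Aug(\mathbb Q\Lambda)$, the lattice $U\cap\mathbb Z\Lambda$ is a $G$-invariant direct summand of the abelian group $\Aug(\mathbb Z\Lambda)$. Tensoring it with $\F$ gives a submodule of $\Aug(\F\Lambda)$ of the same dimension as $U$. Hence simplicity over $\F$ implies simplicity over $\mathbb Q$, and it suffices to examine the three kinds of groups in Theorem~\ref{QI}. The almost simple $2$-transitive groups are handled by Theorem~\ref{mortimer} and~\eqref{schur}.

In the other two cases put $\mathbb K=\F(\zeta_p)$. By Galois descent, the submodules of $\Aug(\F\Lambda)$ correspond to the submodules of $\Aug(\mathbb K\Lambda)$ that are stable under $\Gal(\mathbb K/\F)$. We shall decompose $\Aug(\mathbb K\Lambda)$ into pairwise non-isomorphic simple modules for a normal subgroup of $G$. It then follows that $\Aug(\F\Lambda)$ is simple exactly when $G\times\Gal(\mathbb K/\F)$ permutes the summands transitively.

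Let $G$ be affine. Under $A$, the module $\Aug(\mathbb K\Lambda)$ is the sum of the non-trivial linear characters of $A$, each occurring once. So the criterion is that $G_0H_p$ be transitive on the non-zero vectors of the dual of $A$. Each element of $\mathrm{GL}(A)$ fixes equally many vectors in $A$ and in its dual, so this is equivalent to (b). In particular, all affine $2$-transitive groups have simple augmentation modules when $\ell\nmid r$.

Finally, let $G$ have socle $S=\PSL_2(q)$ and degree $q(q-1)/2$, with $p=q-1$ prime. Then $\ell\notin\{2,p\}$, and a point stabilizer in $S$ has order $2(q+1)$. Let $B$ be a Borel subgroup of $S$, of order $qp$. A point stabilizer in $B$ has order dividing $\gcd(qp,2(q+1))=2$. Since $r=qp/2$, the group $B$ is transitive, with stabilizers of order $2$.

The group $B$ has $p-1$ non-trivial characters $\chi\colon B\to\langle\zeta_p\rangle$. The induced modules $I_\chi$ have dimension $q+1$. In characteristic zero they are absolutely simple, and $I_\chi\cong I_{\chi'}$ exactly when $\chi'=\chi^{\pm1}$; see~\cite{Bon}. The same holds in characteristic $\ell$, because $\abs{S}/(q+1)=qp$ is prime to $\ell$, so that these characters have $\ell$-defect zero. Each $\chi$ is trivial on a point stabilizer of $B$. By Frobenius reciprocity, $I_\chi$ therefore embeds in $\mathbb K\Lambda$, and hence in $\Aug(\mathbb K\Lambda)$. As $(q+1)(p-1)/2=r-1$, the module $\Aug(\mathbb K\Lambda)$ is the direct sum of the $(p-1)/2$ distinct $I_\chi$. Index them by $\F_p^\times/\{\pm1\}$. The Galois group acts on the indices through $H_p$, and the field automorphisms of $S$ act through the powers of $2$. This gives (c).
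\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $M\leq T_\Omega$ have degree $n$, minimal rank $r$ and $b$ lines, and let $\F$ be any field, of characteristic $\ell\geq 0$. Then $\Aug(\F\Omega)$ is simple if and only if $M$ is primitive, the rank condition holds over $\F$, and one of the following holds, where $G$ is the local group:
\begin{enumerate}
\item $r=2$;
\item $r\geq3$, $b(r-1)>n-1$, $\ell\nmid r$, and $(G,\ell)$ is not exceptional;
\item $r\geq3$, $b(r-1)=n-1$, $\ell\nmid r$, and $G$ satisfies {\rm(a)}, {\rm(b)} or {\rm(c)} of Proposition~\ref{groups}.
\end{enumerate}
When the module is simple, the lines form a connected partial linear space $\mathcal S$ and $M\leq\End(\mathcal S)$. In case {\rm(2)} the group $G$ is $2$-transitive, and in case {\rm(3)} the space $\mathcal S$ is a tree.
\end{thm}

\begin{proof}
By Proposition~\ref{criterion}, we may assume that $M$ is primitive and satisfies the rank condition, and we must decide when $V_L$ is simple. Lemmas~\ref{basic} and~\ref{pls} give the statement about $\mathcal S$ and show that \eqref{tree} holds. If $r=2$, then $V_L$ is one-dimensional. Let $r\geq3$. If equality holds in \eqref{tree}, then $\mathcal S$ is a tree and Proposition~\ref{groups} applies directly. If the inequality is strict, then $G$ is $2$-transitive by Proposition~\ref{cycle}. By Proposition~\ref{groups} and Theorem~\ref{mortimer}, $V_L$ is then simple exactly when $\ell\nmid r$ and $(G,\ell)$ is not exceptional.
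\end{proof}

\begin{cor}
Suppose that $b(r-1)\neq n-1$, as is the case whenever $r-1$ does not divide $n-1$.
\begin{enumerate}
\item If $\Aug(\F\Omega)$ is simple, then it is absolutely simple.
\item If $\ell=0$, then $\Aug(\F\Omega)$ is simple if and only if $M$ is primitive and satisfies the rank condition over $\mathbb Q$.
\end{enumerate}
\end{cor}

\begin{proof}
Case (3) of Theorem~\ref{main} is excluded. The remaining conditions depend on $\F$ only through $\ell$, and there are no exceptional pairs with $\ell=0$.
\end{proof}

\begin{rmk}
The corollary does not need the classification of finite simple groups, since it also follows from Propositions~\ref{criterion} and~\ref{cycle} together with~\eqref{schur} and Maschke's theorem. It shows that simplicity over $\mathbb Q$, $\mathbb R$ and $\mathbb C$, three different notions for groups, can differ for a monoid only when its lines form a tree.
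\end{rmk}

\section{Examples and possible degrees}\label{examples}
We begin with a construction that, for symmetric local groups, is essentially the one in~\cite[Section~4]{Sha}. Let $G\leq\Sym(\Lambda)$ be primitive, with $\abs{\Lambda}=r\geq 2$. Let $\mathcal S$ be a connected partial linear space on $\Omega$, with a bijection $\iota_L\colon\Lambda\to L$ chosen for each line $L$. A \emph{$G$-colouring} is a map $c\colon\Omega\to\Lambda$ such that each $c\iota_L$ is constant or belongs to $G$. We say that $\mathcal S$ has \emph{enough $G$-colourings} over $\F$ if no non-zero vector of $\F\Omega$ is annihilated by all of them. Put
$$M(\mathcal S,G)=\{1_\Omega\}\cup\{\iota_Lc\mid L\text{ a line},\ c\text{ a $G$-colouring}\}.$$

\begin{lem}\label{construct}
Suppose that $\mathcal S$ has enough $G$-colourings over $\F$. Then $M(\mathcal S,G)$ is a primitive monoid, not a group, and satisfies the rank condition over $\F$. Its minimal rank is $r$, its lines are those of $\mathcal S$, and its local group is $G$.
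\end{lem}

\begin{proof}
Following a $G$-colouring by a constant map or by an element of $G$ gives a $G$-colouring. Hence $M(\mathcal S,G)$ is closed under composition, and it contains the constant maps. By connectivity, a non-constant colouring is bijective on some line. The colourings separate points, since they do not all annihilate $x-y$ when $x\neq y$. So for each line $L$ some colouring is bijective on $L$. This identifies the minimal rank, the lines and the local group. A vector of $N$ lies in $\Aug(\F\Omega)$, so it is annihilated by the constant colourings as well as by the others. Thus $N=0$.

Finally, suppose that a congruence relates distinct points $x$ and $y$, and choose $c$ with $cx\neq cy$. On each line $L$ the congruence relates $\iota_Lcx$ and $\iota_Lcy$. It is then universal on $L$, because $G$ is primitive. By connectivity it is universal on $\Omega$.
\end{proof}

The next proposition shows that Theorem~\ref{main} is sharp. By part (1), every group allowed in case (3) of the theorem occurs, on every tree. By part (2), every $2$-transitive group allowed in case (2) occurs, and no exceptional pair can be removed from the statement.

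\begin{prop}\label{sharp}
Let $r\geq3$.
\begin{enumerate}
\item A tree has enough $G$-colourings over $\F$, for every primitive $G$ and every choice of the maps $\iota_L$.
\item Let $G$ be $2$-transitive, let $\ell\nmid r$, and fix distinct $\alpha,\beta\in\Lambda$. Form a polygon from $t\geq3$ copies $L_i=\iota_i\Lambda$ of $\Lambda$, $i\in\mathbb Z/t\mathbb Z$, by identifying $\iota_i\beta$ with $\iota_{i+1}\alpha$. Then the polygon has enough $G$-colourings over $\F$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be annihilated by all $G$-colourings. A constant colouring shows that $v\in\Aug(\F\Omega)$, so $v=\sum_L\iota_Lv_L$ with $v_L\in V_\Lambda$.

(1) Deleting the vertex $L$ from the incidence tree leaves $r$ components, each containing one point $\iota_Lx$ of $L$. Give the points of that component the colour $x$. This colouring $c$ satisfies $c\iota_L=1$ and is constant on all other lines. Hence $v_L=cv=0$.

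(2) Write $v_i=v_{L_i}$, and let $\tau\in G$ be any element interchanging $\alpha$ and $\beta$. For $i\neq j$, there is a colouring that is the identity on $L_i$, is $\tau$ on $L_j$, and is constant on the other lines. Thus $v_i+\tau v_j=0$. As $t\geq3$, all the $v_i$ are equal to a single vector $u$, and $\tau u=-u$ for every such $\tau$. In particular, $u$ is fixed by the stabilizer of $(\alpha,\beta)$.

We may therefore define $u(g\alpha,g\beta)=gu$ for $g\in G$, and then $u(y,x)=-u(x,y)$. For distinct $x,y,z\in\Lambda$, colour $L_1,L_2,L_3$ by elements of $G$ sending $(\alpha,\beta)$ to $(x,y)$, $(y,z)$, $(z,x)$ respectively, and colour the other lines by $x$. This gives
$$u(x,y)+u(y,z)+u(z,x)=0.$$
Hence there is a linear map $\varphi\colon V_\Lambda\to V_\Lambda$ with $\varphi(x-y)=u(x,y)$, and it commutes with $G$. By \eqref{schur}, $\varphi$ is a scalar $\gamma$. Therefore $v=\gamma\sum_i(\iota_i\alpha-\iota_i\beta)=0$.
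\end{proof}

We now determine which pairs $(n,r)$ occur.

\begin{thm}\label{degrees}
Let $n,r\geq2$, and write $n-1=k(r-1)-s$ with $0\leq s\leq r-2$. There is a transformation monoid of degree $n$ and minimal rank $r$ whose augmentation module over $\F$ is simple if and only if
$$s\leq\binom{k-1}{2}$$
and either $r=2$ or $\ell\nmid r$. In that case the monoid can be chosen not to be a group.
\end{thm}

\begin{proof}
Suppose that such a monoid exists. If $r\geq 3$, then $\ell\nmid r$, as otherwise $\widehat L$ would span a proper submodule of $V_L$. By \eqref{tree} there are at least $k$ lines. By Lemma~\ref{pls}, any $k$ lines cover at least $kr-\binom k2$ points. Thus $k(r-1)+1-s\geq kr-\binom k2$, which is the stated inequality.

For the converse, take $G=\Sym(\Lambda)$, so that a colouring is any map that is constant or bijective on each line. Under our hypothesis on $\ell$, the module $V_\Lambda$ is simple. By Lemma~\ref{construct} and Proposition~\ref{criterion}, it suffices to find a connected partial linear space on $n$ points, with lines of size $r$, that has enough colourings.

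First observe that this property survives attaching a new line $L$ at a single old point $x$. Indeed, let $v$ be annihilated by all colourings of the enlarged space. A colouring that is bijective on $L$ and constant on the old points shows that $v$ vanishes on $L\setminus\{x\}$. Every old colouring extends to one that is constant on $L$, so $v=0$. Each attachment adds $r-1$ points. It is therefore enough to find an example with $h(r-1)+1-s$ points for some $h\leq k$. If $s=0$, a single line will do.

Let $s\geq1$, and let $h$ be the least positive integer with $\binom{h-1}{2}\geq s$. Then $3\leq h\leq k$, and there is a connected simple graph $X$ with $h$ vertices and $h-1+s$ edges. Take a line $L_i$ for each vertex $i$. Let $L_i$ and $L_j$ share one point $x_{ij}$ if $ij$ is an edge, and be disjoint otherwise, with no point on three lines. This is possible because $h\leq s+2\leq r$. The resulting space has $h(r-1)+1-s$ points. Call a point \emph{private} if it lies on only one line. Let $v$ be annihilated by all colourings.

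Suppose that $(r,s)=(3,1)$. Then the space is a triangle with one private point on each side. For each side there is a colouring whose classes are that side, the opposite corner, and the two remaining private points. So $v$ vanishes on the corners, and then also on the private points.

In all other cases $X$ has a proper edge colouring with the colours $1,\ldots,r-1$. If $s\leq2$, then $h\leq4$ and $r\geq4$, and three colours suffice. If $s\geq3$, then $h\leq s+1\leq r-1$, and we may colour the edge $ij$ by $i+j$ modulo $h$. In particular, each line $L_i$ has a private point $p_i$.

Identify $\Lambda$ with $\{0,\ldots,r-1\}$. Call $B\subseteq\Omega$ \emph{admissible} if each line either lies in $B$ or meets $B$ in exactly one point. Given such a set, colour $B$ by $0$ and colour the points $x_{ij}\notin B$ by the edge colouring. On each line not contained in $B$, use the private points outside $B$ to complete this to a bijection. We obtain a colouring $c_B$ with $c_B^{-1}(0)=B$. Hence $v(B)=0$ for every admissible $B$.

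The set of all the $p_i$ is admissible, however they are chosen. So $v$ has a constant coefficient $t_i$ on the private points of $L_i$, and $\sum_it_i=0$. Replacing $p_i$ and $p_j$ by $x_{ij}$ gives another admissible set, so the coefficient of $x_{ij}$ is $t_i+t_j$. Thus $v=\sum_it_i\widehat{L_i}$.

Finally, fix $i$, and let $B$ consist of $L_i$ and the points $p_j$ with $j\neq i$ not adjacent to $i$. Then $B$ is admissible, and $c_B$ is constant with value $0$ on $L_i$ and bijective on every other line. The coefficient of the colour $1$ in $c_Bv$ is $\sum_{j\neq i}t_j=-t_i$. Hence $t_i=0$ for all $i$, and $v=0$.
\end{proof}

For instance, over $\mathbb C$ the possible degrees are $3$ and all $n\geq5$ when $r=3$. They are $4$, $7$ and all $n\geq9$ when $r=4$, and they are $6$, $11$, $15$, $16$ and all $n\geq18$ when $r=6$. The largest degree that does not occur is asymptotic to $\sqrt2\,r^{3/2}$.

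\section{$2$-transitive monoids and affine spaces}\label{twotrans}
If $r=n$, then $M$ consists of permutations and constant maps, and we are in the setting of groups. If $r=2$, then by~\cite[Section~4]{SS} the rank condition for a $2$-transitive monoid can encode an essentially arbitrary matrix of zeros and ones. In this section we classify the examples in the whole intermediate range.

\begin{lem}\label{proj}
Let $\mathcal A$ be an affine space on $\Omega$ of order $r\geq3$ and dimension $d\geq2$. Let $M\leq\End(\mathcal A)$ contain all parallel projections. Then $M$ is $2$-transitive of minimal rank $r$, and $\Aug(\F\Omega)$ is simple whenever $\ell\nmid r$.
\end{lem}

\begin{proof}
The image of a non-constant endomorphism contains a line of $\mathcal A$, and each line of $\mathcal A$ is the image of a parallel projection. So $M$ has minimal rank $r$ and its lines are those of $\mathcal A$.

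Suppose that $\ell\nmid r$ and let $W\neq0$ be a submodule of $\Aug(\F\Omega)$. Let $v\in W$ have non-zero coefficient $v(x)$ at a point $x$. Summing over the hyperplanes through $x$, and using $v(\Omega)=0$, we get
$$\sum_{B\ni x}v(B)=\left(\frac{r^d-1}{r-1}-\frac{r^{d-1}-1}{r-1}\right)v(x)=r^{d-1}v(x)\neq0.$$
So $v(B)\neq0$ for some hyperplane $B$. Let $P$ be its parallel class. For $y\in B$, let $T_y\in\F M$ be the sum of the projections $\pi_{P,L}$ over the $r^{d-1}$ lines $L$ through $y$ that are not contained in $B$. Then $T_y$ sends each point of $B$ to $r^{d-1}y$, and each point of another hyperplane $B'\in P$ to $\widehat{B'}$. For $y,y'\in B$ it follows that
$$(T_y-T_{y'})v=r^{d-1}v(B)(y-y').$$
Hence $V_B\subseteq W$.

If $B'$ is not parallel to $B$, choose $y\in B\cap B'$ and $y'\in B\setminus B'$. The vector $y-y'\in W$ has sum $1$ on $B'$, so the same argument gives $V_{B'}\subseteq W$. Repeating this once, we see that $W$ contains $V_{B'}$ for every hyperplane $B'$. Any two points lie in a hyperplane, so $W=\Aug(\F\Omega)$.

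Taking $\F=\mathbb Q$, we deduce from Propositions~\ref{criterion} and~\ref{cycle} that the local group is $2$-transitive. Any two points are collinear, and any line can be mapped onto any other. Thus $M$ is $2$-transitive.
\end{proof}

In the proof of the converse, the count of kernels is the classical one for orthogonal arrays~\cite{PB}. The passage to an affine space is in the spirit of Dembowski's characterization of affine spaces among affine designs~\cite{Dem}.

\begin{thm}\label{affine}
Let $M\leq T_\Omega$ have degree $n$ and minimal rank $r$, with $3\leq r<n$. The following are equivalent:
\begin{enumerate}
\item $M$ is $2$-transitive and $\Aug(\F\Omega)$ is simple;
\item $M$ is primitive, any two points lie on a line of $M$, and the rank condition holds over $\F$;
\item $\ell\nmid r$, and there is an affine space $\mathcal A$ on $\Omega$, of order $r$ and dimension at least $2$, such that $M\leq\End(\mathcal A)$ and $M$ contains all parallel projections of $\mathcal A$.
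\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{proj} shows that (3) implies (1). A $2$-transitive monoid can map two points of a line to any two distinct points, which are then collinear by Lemma~\ref{basic}(1). With Proposition~\ref{criterion}, this shows that (1) implies (2).

Assume (2). By Lemma~\ref{pls}, the lines form a linear space $\mathcal A$. By Lemma~\ref{basic}(1), $M\leq\End(\mathcal A)$, and a line either lies in one fibre of a given kernel or meets each of its fibres once. In particular, fibres are subspaces. Any two distinct points $x,y$ are separated by some kernel, because $x-y\notin N$. Write $x\sim_Py$ if $x$ and $y$ lie in the same fibre of the kernel $P$.

\smallskip
\emph{Step 1: a subspace $S$ that is not contained in a fibre of $P$ is divided by $P$ into $r$ equal parts.}
The subspace contains a line meeting every fibre of $P$. Given two fibres $B$ and $B'$, choose a third fibre $B''$ and a point $x\in S\cap B''$. The lines through $x$ that lie in $S$ but not in $B''$ are in bijection with $S\cap B$, and also with $S\cap B'$. This proves the assertion.

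By induction, the size of every non-empty subspace is a power of $r$. So $n=r^d$ with $d\geq2$, and every fibre has $r^{d-1}$ points. For $f\in R$ we have $f\widehat\Omega=r^{d-1}\widehat{f\Omega}$. Since $N=0$, this forces $\ell\nmid r$.

\smallskip
\emph{Step 2: fibres of distinct kernels meet in $n/r^2$ points.}
Let $P$ and $Q$ be kernels. Suppose that some fibre $B$ of $P$ lies in a fibre of $Q$. Comparing sizes, $B$ is itself a fibre of $Q$. Every other fibre of $P$ misses $B$, so by Step~1 it also lies in a fibre of $Q$. Then $P=Q$. Hence if $P\neq Q$, Step~1 applies to $Q$ and to every fibre of $P$.

\smallskip
\emph{Step 3: counting kernels.}
Let $k$ be the number of kernels. For a kernel $P$, let $U_P$ be the space of rational functions on $\Omega$ that are constant on the fibres of $P$ and have sum zero. These spaces have dimension $r-1$. By Step~2 they are orthogonal to one another, and they are orthogonal to the constants. Hence $1+k(r-1)\leq n$. On the other hand, the characteristic functions of the fibres of each kernel add up to $1$. So the rank condition gives $n\leq1+k(r-1)$. Thus
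$$k=\frac{n-1}{r-1},$$
and the orthogonal projections onto the $U_P$ and onto the constants add up to the identity.

The projection onto $U_P$ has $(x,y)$-entry $(r-1)/n$ if $x\sim_Py$, and $-1/n$ otherwise. For $x\neq y$, let $\lambda$ be the number of kernels $P$ with $x\sim_Py$. Comparing $(x,y)$-entries gives
\begin{equation}\label{klambda}
k=r\lambda+1.
\end{equation}
In particular, $\lambda$ does not depend on $x$ and $y$.

\smallskip
\emph{Step 4: three non-collinear points $x,y,z$ generate an affine plane.}
Let $\mu$ be the number of kernels having $x,y,z$ in one fibre. Count the pairs $(w,P)$ with $w$ on the line through $y$ and $z$ and with $x\sim_Pw$. There are $k-\lambda$ kernels whose fibres meet this line once each, so $r\lambda=(k-\lambda)+r\mu$. By \eqref{klambda}, $\lambda=r\mu+1$. Put $t=\lambda-\mu>0$. Then $k-\lambda=rt$ and $k-\mu=(r+1)t$.

Let $S$ be the intersection of the $\mu$ fibres containing $x,y,z$, with $S=\Omega$ if $\mu=0$. It is a subspace, and each of the other $k-\mu$ kernels divides it into $r$ equal parts. Counting the pairs $(w,P)$ with $w\in S$ and $x\sim_Pw$ gives
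$$k+(\abs{S}-1)\lambda=\mu\abs{S}+(k-\mu)\frac{\abs{S}}{r}.$$
This simplifies to $rt=\abs{S}t/r$, so $\abs{S}=r^2$ and $S$ is an affine plane. The subspace generated by $x,y,z$ lies in $S$, and its size is a power of $r$ greater than $r$. It therefore equals $S$.

\smallskip
\emph{Step 5: conclusion.}
If $r\geq4$, then $\mathcal A$ is an affine space by Theorem~\ref{buekenhout}. If $r=3$, label the fibres of each kernel by $\F_3$. This embeds $\Omega$ in $\F_3^k$ in such a way that the three points of each line add up to zero. So $\Omega$ is closed under $(x,y)\mapsto-x-y$. It is thus an affine subspace of $\F_3^k$, and the lines of $\mathcal A$ are its affine lines. In both cases $\mathcal A$ has order $r$ and dimension $d$.

The fibres are subspaces with $r^{d-1}$ points, that is, hyperplanes. So every kernel is a parallel class, and by Step~3 every parallel class is a kernel. Let $P$ be the kernel of $f\in R$, and let $L$ be a line not contained in a fibre of $P$. By Lemma~\ref{basic}(2), some $m\in M$ maps $f\Omega$ onto $L$. Then $mf$ has kernel $P$ and image $L$, and it permutes $L$. A suitable power of $mf$ is $\pi_{P,L}$. This proves (3).
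\end{proof}

A $2$-transitive monoid satisfies the first two requirements in (2). So for such a monoid with $3\leq r<n$, the rank condition alone is equivalent to simplicity, over every field. Since affine and projective planes exist for the same orders, Theorem~\ref{affine} and Lemma~\ref{proj} also give the following.

\begin{cor}
Let $3\leq r<n$. There is a $2$-transitive monoid of degree $n$ and minimal rank $r$ with simple augmentation module over $\F$ if and only if $\ell\nmid r$ and one of the following holds:
\begin{enumerate}
\item $n=r^2$ and there is a projective plane of order $r$;
\item $n=r^d$ with $d\geq3$ and $r$ is a prime power.
\end{enumerate}
In particular, if $n$ is not a proper power, then a $2$-transitive monoid of degree $n$ with simple augmentation module either contains a map of rank two or consists of permutations and constant maps.
\end{cor}

\begin{thebibliography}{99}
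\bibitem{ACS} J.~Ara\'ujo, P.~J. Cameron and B.~Steinberg, \emph{Between primitive and $2$-transitive: synchronization and its friends}, EMS Surv. Math. Sci. \textbf{4} (2017), 101--184.

\bibitem{AS} F.~Arnold and B.~Steinberg, \emph{Synchronizing groups and automata}, Theoret. Comput. Sci. \textbf{359} (2006), 101--110.

\bibitem{BGLPS} J.~Bamberg, M.~Giudici, M.~W. Liebeck, C.~E. Praeger and J.~Saxl, \emph{The classification of almost simple $\frac32$-transitive groups}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4257--4311.

\bibitem{BHR} P.~Bidigare, P.~Hanlon and D.~Rockmore, \emph{A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem{Bon} C.~Bonnaf\'e, \emph{Representations of $\mathrm{SL}_2(\mathbb F_q)$}, Springer, 2011.

\bibitem{Bue} F.~Buekenhout, \emph{Une caract\'erisation des espaces affins bas\'ee sur la notion de droite}, Math. Z. \textbf{111} (1969), 367--371.

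\bibitem{Dem} P.~Dembowski, \emph{Finite geometries}, Springer, 1968.

\bibitem{Dix} J.~D. Dixon, \emph{Permutation representations and rational irreducibility}, Bull. Austral. Math. Soc. \textbf{71} (2005), 493--503.

\bibitem{HM} D.~Hobby and R.~McKenzie, \emph{The structure of finite algebras}, Contemp. Math. 76, Amer. Math. Soc., 1988.

\bibitem{KMT} A.~Kleshchev, L.~Morotti and P.~H. Tiep, \emph{Irreducible restrictions of representations of symmetric and alternating groups in small characteristics}, Adv. Math. \textbf{369} (2020); arXiv:1903.09854.

\bibitem{Mor} B.~Mortimer, \emph{The modular permutation representations of the known doubly transitive groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 1--20.

\bibitem{PB} R.~L. Plackett and J.~P. Burman, \emph{The design of optimum multifactorial experiments}, Biometrika \textbf{33} (1946), 305--325.

\bibitem{Rod} E.~Rodaro, \emph{A bound for the shortest reset words for semisimple synchronizing automata via the packing number}, arXiv:1711.00651.

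\bibitem{RV} E.~Rodaro and R.~Venturi, \emph{On the structure of possible minimal counterexamples to the \v{C}ern\'y conjecture}, arXiv:2612.02285.

\bibitem{Sha} M.~H. Shahzamanian, \emph{Simplicity of augmentation submodules in monoids with $0$-minimal ideals of rank greater than two}, arXiv:2601.08546.

\bibitem{SS} M.~H. Shahzamanian and B.~Steinberg, \emph{Simplicity of augmentation submodules for transformation monoids}, arXiv:1804.10943.

\bibitem{SteTM} B.~Steinberg, \emph{A theory of transformation monoids: combinatorics and representation theory}, Electron. J. Combin. \textbf{17} (2010); arXiv:1004.2982.

\bibitem{SteBook} B.~Steinberg, \emph{Representation theory of finite monoids}, Springer, 2016.
\end{thebibliography}

\end{document}
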